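\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tO}{\widetilde{\Omega}}
\DeclareMathOperator{\dv}{div}

\title[Stability and instability for IPM]{A short proof of the stability and instability of stratified steady states for the incompressible porous media equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

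\begin{document}

\begin{abstract}
Banihashemi, Mohammadkhani and Nguyen proved a dichotomy for steady states $\rho_s(y)$ of the incompressible porous media equation in a periodic channel. Uniformly decreasing states satisfying boundary-compatibility conditions are asymptotically stable in $H^m$ for every integer $m>2$, with $L^2$ convergence rate $t^{-m/2}$, while states with $\sup\rho_s'>0$ are nonlinearly unstable. They also proved instability in the infinite cylinder under a gap condition. We give short proofs of these theorems, each resting on one energy inequality. For stability, we combine a weight of Li and Li with a divergence structure of the differentiated equation, and no decay estimate is needed to obtain global existence. For instability, an explicit equivalent norm on $H^m$ replaces both the resolvent analysis and the high-order approximate solutions. The same argument removes the gap condition from the nonlinear instability in the cylinder.
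\end{abstract}

\maketitle

\section{Introduction}

The incompressible porous media (IPM) equation for a density $\rho$, a velocity $u$ and a pressure $p$ is
\begin{equation}\label{IPM}
\p_t\rho+u\cdot\na\rho=0,\qquad u+\na p=-(0,\rho),\qquad \dv u=0,\qquad u\cdot n|_{\p\Omega}=0.
\end{equation}
We work in $\Omega=\T\times I$, where $\T=\R/2\pi\Z$ and either $I=(-1,1)$ (the channel) or $I=\R$ (the cylinder). Averaging in $x$ shows that a square-integrable velocity has zero horizontal mean. Hence $u=\na^\perp\psi=(\p_2\psi,-\p_1\psi)$, where $\psi$ has zero horizontal mean and vanishes on $\p\Omega$, and the curl of Darcy's law gives $\Delta\psi=\p_1\rho$. Every profile $\rho_s(y)$ is therefore steady, and the perturbation $\eta=\rho-\rho_s$ solves
\begin{equation}\label{eq:eta}
\p_t\eta+u\cdot\na\eta=L\eta,\qquad u=\na^\perp\psi_\eta,\qquad\text{where}\quad \psi_f:=\Delta_D^{-1}\p_1f,\quad Lf:=\rho_s'\,\p_1\psi_f .
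\end{equation}

Asymptotic stability of $\rho_s=-y$ was first proved by Elgindi \cite{Elgindi}, on $\R^2$ and $\T^2$. Castro, C\'ordoba and Lear \cite{CCL} treated the channel, using the spaces
\[
H^m_e=\{f\in H^m(\Omega):\ \p_2^{2j}f(\cdot,\pm1)=0\ \text{ for } 0\le 2j<m\}.
\]
Park \cite{Park} reached all integers $m\ge3$ by means of the potential energy. Bianchini, Jo, Park and Wang \cite{BJPW} extended his method to uniformly decreasing profiles on the cylinder and to all real $m>2$. On $\R^2$, the range $m>2$ was recently obtained for the linear profile by Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} and by Li and Li \cite{LiLi}. Below $H^2$, Kiselev and Yao \cite{KisYao} showed that every smooth stratified state in the channel is unstable.

The subject of this paper is the following pair of theorems of Banihashemi, Mohammadkhani and Nguyen \cite{BMN}.

\begin{theo}[Channel, informal version]\label{thm:1}
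Let $I=(-1,1)$, $\rho_s'\in W^{\infty,\infty}(I)$, and let $m>2$ be an integer.

1) If $\sup\rho_s'<0$ and $\rho_s''\in H^m_e$, then $\rho_s$ is nonlinearly stable in $H^m_e$.

2) If $\sup\rho_s'>0$, then $\rho_s$ is nonlinearly unstable in $H^m$.
\end{theo}

\begin{theo}[Cylinder, informal version]\label{thm:2}
Let $I=\R$, $\rho_s'\in W^{\infty,\infty}(I)$, and let $m>2$ be real. If
\begin{equation}\label{gap}
\sup\rho_s'>\max\Big\{0,\limsup_{|y|\to\infty}\rho_s'(y)\Big\},
\end{equation}
then $\rho_s$ is nonlinearly unstable in $H^m$.
\end{theo}

The precise versions are Theorems \ref{thm:inst} and \ref{thm:stab} below, which contain \cite[Theorems 2.1 and 3.2]{BMN}. We also recover the eigenvalues and the growth bound of $L$ found there. No result from the papers above is used in the proofs.

The stability proof in \cite{BMN} starts from an $H^m$ inequality containing the term $\|\na u_2\|_{L^\infty}\|\eta\|_{H^m}^2$. To integrate this term in time, it needs two more energy estimates, four lemmas on time averages and a second bootstrap. Li and Li \cite{LiLi} discovered, for $\rho_s=-y$ on $\R^2$, that the term cancels if the top vertical derivative is weighted by $|\p_2\rho|^{-2m}$. We use their weight and their separation of the two pure derivatives. (A related substitution for $\p_2u_2$ occurs in non-resistive magnetohydrodynamics \cite{Zhang}.) They cover fractional exponents, and they bound the weighted integrals by expanding the weight in a power series and distinguishing cases in frequency space. Our observation is that, for integer $m$, the remaining forcing in the equation for $\p_2^m\eta$ is the $x$-derivative of an $H^1$ function, up to a term quadratic in the velocity. One integration by parts then yields the dissipation and controls the errors, for a general profile. Boundary terms never appear because we reflect the channel to a torus, which is the physical-space form of the sine and cosine expansions of \cite{CCL}. The potential energy and its description by level curves come from \cite{Park,BJPW}.

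The instability proof in \cite{BMN} bounds the semigroup through the resolvent. It then applies Grenier's scheme \cite{Grenier} at high order, to beat the large constant in the $H^m$ energy estimate. We instead write down an equivalent norm in which that constant is arbitrarily close to $\sup\rho_s'$. This gives the semigroup bound at once, and the solution can be compared directly with a single growing mode, in the spirit of Guo and Strauss \cite{GS}. The modes come from the same Rayleigh quotient as in \cite{BMN}. As a by-product, $\sup\rho_s'>0$ alone implies nonlinear instability in the cylinder (Corollary \ref{cor:nogap}).

\subsection*{Notation and standard facts}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $D_t=\p_t+u\cdot\na$. The following facts hold on the channel, the cylinder and the torus $\tO=\T\times(\R/4\Z)$, with $H^1_0=H^1$ when there is no boundary. For $f\in L^2$, the function $\psi_f\in H^1_0$ has zero horizontal mean and is characterized by
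\begin{equation}\label{weak}
(\na\psi_f,\na g)=(f,\p_1g)\qquad\forall g\in H^1_0 .
\end{equation}
The map $f\mapsto\psi_f$ commutes with $\p_1$, and on $\tO$ also with $\p_2$. By Poincar\'e's inequality in $x$, \eqref{weak} and elliptic regularity,
\begin{equation}\label{ell}
\|\psi_f\|\le\|\na\psi_f\|\le\|f\|,\qquad \|\psi_f\|_{H^{n+1}}\le C\|\p_1f\|_{H^{n-1}}\quad(n\ge1).
\end{equation}
Leibniz's rule and the embeddings $H^2\subset L^\infty$, $H^1\subset L^4$ give, for integers $p,q\ge n\ge0$,
\begin{equation}\label{prod}
\|fg\|_{H^n}\le C\|f\|_{H^p}\|g\|_{H^q}\qquad\text{if } p+q\ge n+2 .
\end{equation}
In particular, for integers $m\ge3$,
\begin{equation}\label{comm}
\|[\p^\alpha,u\cdot\na]f\|\le C\|u\|_{H^m}\|f\|_{H^m},\qquad|\alpha|\le m .
\end{equation}
Appendix \ref{app} recalls the classical local theory and justifies our energy identities for $H^m$ solutions.

\section{Instability in the channel and the cylinder}

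In this section we set $a=\rho_s'$ and $\Lambda=\sup_Ia$. Let $\mathcal U$ be the class of profiles with $a\in W^{\infty,\infty}(I)$ and $\Lambda>0$ which, if $I=\R$, also satisfy \eqref{gap}.

\begin{theo}[Nonlinear instability]\label{thm:inst}
Let $\rho_s\in\mathcal U$. Then $L$ has an eigenvalue $\ld>0$ and a real eigenfunction $w\in H^\infty(\Omega)$ with the following property. For every real $m>2$ there is $\nu>0$ such that, whenever $0<\delta<2\nu/\|w\|$, equation \eqref{eq:eta} with datum $\delta w$ has a unique solution $\eta\in C([0,T_\delta];H^m)$, and
\[
\|\eta(T_\delta)\|\ge\nu,\qquad\text{where}\quad T_\delta=\frac1\ld\ln\frac{2\nu}{\delta\|w\|}.
\]
\end{theo}

\subsection{Unstable eigenvalues}
For $k\ge1$ and $\chi,\varphi\in H^1_0(I)$, put
\[
J_k(\chi,\varphi)=\int_I(\chi\varphi+k^{-2}\chi'\varphi'),\qquad \ld_k=\sup_{J_k(\chi,\chi)=1}\int_Ia\chi^2 .
\]
Clearly $\ld_k\le\Lambda$. Testing with a fixed function supported where $a$ is close to $\Lambda$ shows that $\ld_k>0$ and $\ld_k\to\Lambda$. The symmetric form $B(\chi,\varphi)=\ld_kJ_k(\chi,\varphi)-\int a\chi\varphi$ is bounded and nonnegative, and $B(\chi_n,\chi_n)\to0$ along a maximizing sequence $\chi_n$. So the Cauchy--Schwarz inequality for $B$ gives
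\begin{equation}\label{weyl}
\sup_{J_k(\varphi,\varphi)\le1}|B(\chi_n,\varphi)|\to0 .
\end{equation}

\begin{prop}\label{prop:eig}
Let $\rho_s\in\mathcal U$. There is $k_*$, equal to $1$ in the channel, such that $(\ld_k)_{k\ge k_*}$ is a strictly increasing sequence of eigenvalues of $L$, with real eigenfunctions $\tilde w_k(y)\cos kx\in H^\infty(\Omega)$.
\end{prop}

\begin{proof}
Choose $\gamma\in[0,\Lambda)$ such that $(a-\gamma)_+$ has bounded support, taking $\gamma=0$ in the channel. Choose $k_*$ such that $\ld_k>\gamma$ for $k\ge k_*$. Fix such a $k$, and let $\chi$ be a weak limit point of $\chi_n$ in $H^1_0$. Since $\int a\chi_n^2\le\gamma+\int(a-\gamma)_+\chi_n^2$, Rellich's theorem gives $\ld_k\le\gamma+\int(a-\gamma)_+\chi^2$, so $\chi\ne0$. By \eqref{weyl},
\[
\ld_k(\chi-k^{-2}\chi'')=a\chi .
\]
Thus $\chi\in H^\infty$ and $\int a\chi^2=\ld_kJ_k(\chi,\chi)>0$. The nonzero function $w=a\chi\cos kx$ has $\psi_w=\ld_kk^{-1}\chi\sin kx$, so $Lw=\ld_kw$. Finally, $J_{k+1}(\chi,\chi)<J_k(\chi,\chi)$ implies $\ld_{k+1}>\ld_k$.
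\end{proof}

\subsection{An adapted norm and the semigroup estimate}
For an integer $m\ge0$ and $0<\kappa<1$, define
\begin{equation}\label{norm}
\|f\|_*^2=\kappa^{-2m-2}\|\na\psi_f\|^2+\sum_{i+j\le m}\kappa^{2j}\|\p_1^i\p_2^jf\|^2 ,
\end{equation}
with inner product $(\cdot,\cdot)_*$. By \eqref{ell}, this norm is equivalent to that of $H^m$, and $L$ is bounded on $H^m$. The weights $\kappa^{2j}$ exploit the fact that $L$ trades a vertical derivative for a horizontal one. The first term absorbs the low horizontal frequencies.

\begin{prop}\label{prop:norm}
Let $a\in W^{\infty,\infty}(I)$ and $\mu>\Lambda>0$. If $\kappa$ is small enough, then $(Lf,f)_*\le\mu\|f\|_*^2$ for all $f\in H^m$.
\end{prop}

\begin{proof}
We treat the three kinds of terms in \eqref{norm}, with constants independent of $\kappa$. First, by \eqref{weak},
\[
(\na\psi_{Lf},\na\psi_f)=(Lf,\p_1\psi_f)=\int a(\p_1\psi_f)^2\le\Lambda\|\na\psi_f\|^2 .
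\]
Next, let $j=0$ and $g=\p_1^if$, so that $\p_1^iLf=Lg$. By \eqref{weak} and \eqref{ell},
\[
(Lg,g)=(\na\psi_g,\na(a\psi_g))\le\Lambda\|g\|^2+\|a'\|_{L^\infty}\|\psi_g\|\|g\| .
\]
Expanding in Fourier series in $x$ and using $|k|^i\le\kappa|k|^{i+1}+\kappa^{-m}$, we find
\[
\|\psi_g\|\le\kappa\|\p_1\psi_g\|+\kappa^{-m}\|\psi_f\|\le2\kappa\|f\|_* .
\]
Hence $(Lg,g)\le\Lambda\|g\|^2+C\kappa\|f\|_*^2$. Finally, if $j\ge1$, then \eqref{ell} gives
\[
\kappa^j\|\p_1^i\p_2^jLf\|\le C\kappa^j\|\p_1^{i+1}f\|_{H^{j-1}}\le C\kappa\|f\|_*,
\]
because the middle norm involves at most $m$ derivatives, of which at most $j-1$ are vertical. Summing, we obtain $(Lf,f)_*\le(\Lambda+C\kappa)\|f\|_*^2$.
\end{proof}

\begin{coro}
Let $\rho_s\in\mathcal U$. On $H^m$, for every real $m\ge0$, the spectral bound of $L$ and the growth bound of $e^{tL}$ are equal to $\Lambda$.
\end{coro}

\begin{proof}
Proposition \ref{prop:norm} gives $\|e^{tL}\|_{H^m\to H^m}\le C_\mu e^{\mu t}$ for all $\mu>\Lambda$ and integer $m$. Interpolation extends this to real $m$. The spectral bound never exceeds the growth bound, and it is at least $\lim\ld_k=\Lambda$.
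\end{proof}

\subsection{Nonlinear instability}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
Take an eigenvalue $\ld=\ld_k>\Lambda/2$ from Proposition \ref{prop:eig}, with eigenfunction $w$. Since $w\in H^\infty$ and uniqueness holds for every real $m>2$ (Proposition \ref{prop:lwp}), we may increase $m$ to an integer. Fix $\mu\in(\Lambda,2\ld)$ and the corresponding norm $\|\cdot\|_*$. Let $\eta$ be the maximal $H^m$ solution with datum $\delta w$, and set
\[
z(t)=\delta e^{\ld t},\qquad v=\eta-zw .
\]
Then $v(0)=0$, $\|u\|_{H^m}\le C(z+\|v\|_*)$, and
\begin{equation}\label{eq:v}
\p_tv+u\cdot\na v=Lv-z\,u\cdot\na w .
\end{equation}
We estimate $v$ in the norm \eqref{norm}. The transport term contributes at most $C\|u\|_{H^m}\|v\|_*^2$. Indeed, for the first term of \eqref{norm} this follows from $\|\na\psi_{u\cdot\na v}\|\le\|u\cdot\na v\|$, and for the others from \eqref{comm} and Lemma \ref{lem:tr}. Also $\|u\cdot\na w\|_*\le C\|u\|_{H^m}\|w\|_{H^{m+1}}$. By Proposition \ref{prop:norm},
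\[
\frac12\frac d{dt}\|v\|_*^2\le\mu\|v\|_*^2+C_0(z+\|v\|_*)^2\|v\|_* .
\]
As long as $\|v\|_*\le z$, Gr\"onwall's inequality and $\mu<2\ld$ yield
\[
\|v(t)\|_*\le4C_0\int_0^te^{\mu(t-\tau)}z(\tau)^2\,d\tau\le C_1z(t)^2,\qquad C_1=\frac{4C_0}{2\ld-\mu}.
\]
Choose $\theta>0$ with $C_1\theta\le\frac12\min\{1,\|w\|\}$, and let $\delta<\theta$. While $z\le\theta$, the last estimate improves $\|v\|_*\le z$ to $\|v\|_*\le z/2$. By continuity and Proposition \ref{prop:lwp}, the solution exists and obeys this estimate up to the time $T_\delta$ at which $z=\theta$. At that time,
\[
\|\eta(T_\delta)\|\ge\theta\|w\|-C_1\theta^2\ge\tfrac12\theta\|w\|=:\nu .\qedhere
\]
\end{proof}

The next statement is not needed for Theorems \ref{thm:1} and \ref{thm:2}. It covers profiles such as $\rho_s=y$, for which $L$ has no unstable eigenvalue.

\begin{coro}\label{cor:nogap}
Let $I=\R$, $a\in W^{\infty,\infty}(\R)$, $\Lambda>0$ and $m>2$. There are $\ld,\nu,C>0$ such that, for each $\delta\in(0,2\nu)$, some solution of \eqref{eq:eta} with $\|\eta(0)\|_{H^m}\le C\delta$ exists in $H^m$ up to $T_\delta=\ld^{-1}\ln(2\nu/\delta)$ and satisfies $\|\eta(T_\delta)\|\ge\nu$.
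\end{coro}

\begin{proof}
Assume that $m$ is an integer, and fix $\ld=\ld_k>\Lambda/2$. The operator $K\chi=(1-k^{-2}\p_2^2)^{-1}(a\chi)$ gains two derivatives, and \eqref{weyl} says that $(K-\ld)\chi_n\to0$ in $H^1$. So $w_n=a(K^m\chi_n)\cos kx$ is bounded in $H^{m+1}$, and
\[
(L-\ld)w_n=a\big(K^m(K-\ld)\chi_n\big)\cos kx\to0\quad\text{in }H^m .
\]
Moreover $\liminf\|w_n\|>0$, since $(K^m-\ld^m)\chi_n\to0$ and $\|a\chi_n\|\ge\int a\chi_n^2\to\ld$. For each $\delta$ we can thus take a normalized $w_n$ as $w$, with $\|w\|=1$, $\|w\|_{H^{m+1}}\le C$ and $\|(L-\ld)w\|_{H^m}\le\delta$. Equation \eqref{eq:v} acquires the term $z(L-\ld)w$, whose $H^m$ norm is at most $z\delta\le z^2$. This changes only the constant $C_0$ in the preceding proof.
\end{proof}

\section{Stability in the channel}

Let $\Omega=\T\times(-1,1)$, let $m\ge3$ be an integer, and set
\[
\mathcal S_m=\{\rho_s\in H^{m+2}((-1,1)):\ \sup\rho_s'<0,\ \rho_s''\in H^m_e\}.
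\]
We denote by $\rho_0^*$ the measure-preserving stratification of $\rho_0=\rho_s+\eta_0$, whose definition is recalled in Section \ref{sec:pot}.

\begin{theo}[Nonlinear stability]\label{thm:stab}
Let $\rho_s\in\mathcal S_m$ with $\sup\rho_s'<-c_0<0$. There are constants $M,M'$, depending only on $(c_0,\|\rho_s'\|_{H^{m+1}},m)$, with the following property. If $\eta_0\in H^m_e$ and $\|\eta_0\|_{H^m}<\eps<M^{-1/2}$, then \eqref{eq:eta} has a unique solution $\eta\in C([0,\infty);H^m_e)$ with datum $\eta_0$. For all $t>0$ it satisfies
\begin{align}
\|\eta(t)\|_{H^m}^2+\int_0^t\|u\|_{H^m}^2\,d\tau&\le M\eps^2,\label{bound}\\
t^m\|\rho(t)-\rho_0^*\|^2+\int_0^t\tau^m\|u\|^2\,d\tau&\le M'\eps^2.\label{decay}
\end{align}
\end{theo}

\begin{rema}
In \cite{BMN} the smallness condition is written as $\eps<(\mu/M)^{1/2}$, so the statement above is theirs with $\mu=1$. Their proof passes through decay estimates for $\|u_2\|_{H^2}$ and a time-integral bound on $\|\na u_2\|_{L^\infty}$. We neither use nor derive these.
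\end{rema}

From now on, $c$ and $C$ are positive constants depending only on $(c_0,\|\rho_s'\|_{H^{m+1}},m)$. We write
\[
\psi=\psi_\eta,\qquad b=-\rho_s',\qquad\sigma=-\p_2\rho=b-\p_2\eta,\qquad N=\|\eta\|_{H^m},\qquad V=\|\psi\|_{H^{m+1}} .
\]
Since $u=\na^\perp\psi$ and $\p_1\eta=\Delta\psi$,
\begin{equation}\label{V}
\|u\|_{H^m}+\|\p_1\eta\|_{H^{m-1}}\le CV .
\end{equation}
In Sections \ref{sec:pot} and \ref{sec:apriori} we consider a solution $\eta\in C([0,T];H^m_e)$ with $N\le\eps_0\le1$. Here $\eps_0$ has the same dependence as $C$, and is so small that $c_0/2\le\sigma\le C$.

\subsection{Level curves and the potential energy}\label{sec:pot}
The density is $C^1$ in $(x,y,t)$, strictly decreasing in $y$, and equal to $\rho_s(\pm1)$ at $y=\pm1$. For $s\in\Sigma=[\rho_s(1),\rho_s(-1)]$, the equation $\rho(x,h,t)=s$ therefore defines a $C^1$ function $h(x,s,t)$. Implicit differentiation and \eqref{IPM} give
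\begin{equation}\label{h}
\p_sh=-\frac1\sigma,\qquad\p_xh=\frac{\p_1\eta}\sigma,\qquad\p_th=u_2-u_1\p_xh=-\p_x\big[\psi(x,h,t)\big],
\end{equation}
where functions on $\Omega$ are evaluated at $(x,h)$. Hence the average $\bar h(s)=\frac1{2\pi}\int_\T h\,dx$ does not depend on $t$. By definition, $\rho_0^*=\bar h^{-1}$. The potential energy relative to $\rho_0^*$ is
\[
\cE(t)=\frac12\int_{\T\times\Sigma}(h-\bar h)^2\,dx\,ds .
\]

\begin{lemm}\label{lem:pot}
We have $\cE'=-\|u\|^2$ and $c\|\rho-\rho_0^*\|^2\le\cE\le C\|\p_1\eta\|^2$.
\end{lemm}

\begin{proof}
Under the substitution $y=h(x,s,t)$, the measure $dx\,ds$ becomes $\sigma\,dx\,dy$. By \eqref{h} and an integration by parts in $x$,
\[
\cE'=\int_{\T\times\Sigma}\psi(x,h,t)\,\p_xh\,dx\,ds=\int_\Omega\psi\,\p_1\eta=-\|u\|^2 .
\]
Poincar\'e's inequality in $x$ gives $2\cE\le\int(\p_xh)^2\,dx\,ds=\int_\Omega\sigma^{-1}(\p_1\eta)^2$. Finally, $\bar h'\le-c$, so $\rho_0^*$ is Lipschitz. At the point $(x,h)$ we thus have $|\rho-\rho_0^*|=|\rho_0^*(\bar h)-\rho_0^*(h)|\le C|h-\bar h|$, and the lower bound follows by integration.
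\end{proof}

\subsection{The a priori estimate}\label{sec:apriori}
We first remove the boundary. Extend functions on $\Omega$ to $\tO=\T\times(\R/4\Z)$ by reflection across $y=\pm1$. The odd extension of $f\in H^m(\Omega)$ lies in $H^m(\tO)$ exactly when its normal derivatives of order less than $m$ match at $y=\pm1$, that is, when $f\in H^m_e$. For the same reason, $\rho_s''\in H^m_e$ implies that the even extension of $b$ lies in $H^{m+1}(\tO)$. With this $b$, the equation
\begin{equation}\label{eq:torus}
D_t\eta=bu_2,\qquad u=\na^\perp\psi_\eta\qquad\text{on }\tO
\end{equation}
is invariant under $\eta(x,y)\mapsto-\eta(x,2-y)$. By uniqueness, the solution with odd datum given by Proposition \ref{prop:lwp} stays odd. Its stream function is odd as well, and so vanishes at $y=\pm1$. Its restriction to $\Omega$ is therefore the unique solution of \eqref{eq:eta}. This solution stays in $H^m_e$ and can be continued as long as $N$ is bounded.

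In the rest of this subsection we work on $\tO$, which changes all norms by a fixed factor. Since $\eta$ and $\psi$ have zero mean, Plancherel's theorem gives
\begin{equation}\label{equiv}
N^2\simeq\|\p_1^m\eta\|^2+\|\p_2^m\eta\|^2,\qquad V^2\simeq\|\na\p_1^m\psi\|^2+\|\na\p_2^m\psi\|^2 .
\end{equation}
Following \cite{LiLi}, we introduce the weight $W=\sigma^{-2m}$. We set
\[
E=\int_{\tO}W\big((\p_1^m\eta)^2+(\p_2^m\eta)^2\big)\simeq N^2 .
\]

\begin{prop}\label{prop:main}
If $\eps_0$ is small enough, then $E'\le-cV^2+C\|u\|^2$.
\end{prop}

\begin{proof}
Fix $i\in\{1,2\}$ and let $f=\p_i^m\eta$, so that $\psi_f=\p_i^m\psi$. Errors will be measured by
\[
\ell=\|\psi\|_{H^m}+NV\le2V .
\]

{\bf 1.} We claim that
\begin{equation}\label{struct}
D_tf+m(\p_2u_2)f=-\p_1G+R,\qquad\text{with}\quad\|G-b\psi_f\|_{H^1}\le C\ell,\quad\|f\|\|R\|\le CNV^2 .
\end{equation}
For $i=1$, take $G=b\psi_f$ and $R=m(\p_2u_2)f-[\p_1^m,u\cdot\na]\eta$. Then $\|R\|\le CNV$ by \eqref{comm}, and $\|f\|\le CV$ by \eqref{V}.

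For $i=2$, Leibniz's rule applied to \eqref{eq:torus} gives
\[
D_tf=-\p_1\p_2^m(b\psi)-\sum_{j=1}^m\binom mj\Big(\p_2^ju_1\,\p_2^{m-j}\p_1\eta+\p_2^ju_2\,\p_2^{m+1-j}\eta\Big).
\]
The term containing $u_2$ with $j=1$ is $-m(\p_2u_2)f$. In those with $j\ge2$, we substitute $u_2=-\p_1\psi$ and pull out $\p_1$. This gives the equation in \eqref{struct}, with
\begin{align*}
G&=\p_2^m(b\psi)-\sum_{j=2}^m\binom mj\p_2^j\psi\,\p_2^{m+1-j}\eta,\\
R&=-\sum_{j=1}^m\binom mj\p_2^ju_1\,\p_2^{m-j}\p_1\eta-\sum_{j=2}^m\binom mj\p_2^j\psi\,\p_2^{m+1-j}\p_1\eta .
\end{align*}
We now apply \eqref{prod} and \eqref{V}. The two sums in $R$ are bounded in $L^2$ by $CV^2$, using $(p,q)=(m-j,j-1)$ and $(m+1-j,j-2)$ respectively. The sum in $G$ is bounded in $H^1$ by $CVN$, using $(p,q)=(m+1-j,j-1)$. Finally, $\p_2^m(b\psi)-b\psi_f$ is a combination of the products $\p_2^jb\,\p_2^{m-j}\psi$ with $1\le j\le m$. These are bounded in $H^1$ by $C\|\psi\|_{H^m}$, using $(p,q)=(m+1-j,j)$. This proves \eqref{struct}, which also implies
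\begin{equation}\label{G}
\|G\|\le C\ell,\qquad\|G\|_{H^1}\le CV .
\end{equation}

{\bf 2.} Differentiating \eqref{eq:torus} in $y$ and using $D_tb=u_2b'$, we find
\[
D_t\sigma+(\p_2u_2)\sigma=\p_2u_1\,\p_1\eta .
\]
Together with \eqref{struct}, this shows that $\p_2u_2$ cancels from the derivative of $Wf^2=(\sigma^{-m}f)^2$:
\[
\tfrac12D_t(Wf^2)=Wf(-\p_1G+R)-m\sigma^{-2m-1}\,\p_2u_1\,\p_1\eta\,f^2 .
\]
Since $\|\p_2u_1\,\p_1\eta\|_{L^\infty}\le CV^2$ by \eqref{V}, integration gives (see Lemma \ref{lem:tr})
\begin{equation}\label{step2}
\frac12\frac d{dt}\int Wf^2\le-(f,W\p_1G)+CNV^2 .
\end{equation}

{\bf 3.} Pointwise, $|\p_1W|\le C|\p_2\p_1\eta|$ and $|\na W|\le C(1+|\na\p_2\eta|)$. So \eqref{prod} with $p=q=1$, \eqref{V} and \eqref{G} yield
\[
\|G\,\p_1W\|\le CV^2,\qquad\|G\,\na W\|\le C(\ell+NV)\le C\ell .
\]
Consequently,
\[
\na(WG)-Wb\na\psi_f=G\,\na W+W\na(G-b\psi_f)+W\psi_f\na b
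\]
has $L^2$ norm at most $C\ell$. In particular $WG\in H^1$, and \eqref{weak} with $g=WG$ gives
\[
-(f,W\p_1G)=-(\na\psi_f,\na(WG))+(f,G\,\p_1W)\le-\int Wb|\na\psi_f|^2+CV\ell+CNV^2 .
\]
Insert this in \eqref{step2} and sum over $i$. Using $Wb\ge c$ and \eqref{equiv}, we obtain
\[
E'\le-cV^2+CNV^2+CV\|\psi\|_{H^m}.
\]
By interpolation, $\|\psi\|_{H^m}\le C\|u\|^{1/m}V^{1-1/m}$. Young's inequality and $N\le\eps_0$ finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
Let $F=E+A\cE$, with $A$ a large constant. As long as $N\le\eps_0$, Lemma \ref{lem:pot} and Proposition \ref{prop:main} give $F\simeq N^2$ and $F'\le-cV^2$. Hence, for some $M_0\ge1$,
\begin{equation}\label{final}
N(t)^2+\int_0^t\big(V^2+\|u\|_{H^m}^2\big)\,d\tau\le M_0\eps^2 .
\end{equation}
Take $M=4M_0/\eps_0^2$. For $\eps<M^{-1/2}$ we have $N(0)<\eps_0/2$, and \eqref{final} improves $N\le\eps_0$ to $N\le\eps_0/2$. By continuity, the solution is global and \eqref{final} holds for all $t$. This proves \eqref{bound}.

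For the decay, Lemma \ref{lem:pot} and interpolation give $\cE\le C\|\Delta\psi\|^2\le C\|u\|^{2-2/m}V^{2/m}$. By Young's inequality,
\[
mt^{m-1}\cE\le C\big(t^m\|u\|^2\big)^{1-1/m}\big(V^2\big)^{1/m}\le\tfrac12t^m\|u\|^2+CV^2 .
\]
Since $\cE'=-\|u\|^2$, it follows that
\[
(t^m\cE)'+\tfrac12t^m\|u\|^2\le CV^2 .
\]
Integrating in time, and using \eqref{final} and the lower bound in Lemma \ref{lem:pot}, we obtain \eqref{decay}. \qed

\appendix
\section{Transport and local existence}\label{app}

The two facts below are classical, and we include proofs for completeness. The domain is the channel, the cylinder or $\tO$.

\begin{lemm}\label{lem:tr}
Let $u\in L^\infty(0,T;H^3)$ be divergence free and tangent to the boundary, with flow $X_t$. Suppose that $f:[0,T]\to L^2$ is weakly continuous and that $D_tf=\p_tf+\dv(uf)$ belongs to $L^\infty(0,T;L^2)$. Then
\[
f(t)\circ X_t=f(0)+\int_0^t(D_tf)(\tau)\circ X_\tau\,d\tau .
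\]
In particular, $f\in C([0,T];L^2)$ and $\frac d{dt}\|f\|^2=2(f,D_tf)$ for almost every $t$.
\end{lemm}

\begin{proof}
Since $u$ is Lipschitz in space, $X_t$ is a bi-Lipschitz, measure-preserving map of the domain onto itself. For a smooth $\varphi$ with compact support in the interior, $\varphi\circ X_t^{-1}$ is a Lipschitz test function annihilated by $D_t$. Testing with it and changing variables gives the formula, from which the other assertions follow.
\end{proof}

Thus $D_t$ is an ordinary derivative along almost every trajectory, and it obeys the product and chain rules. For an $H^m$ solution of \eqref{eq:eta}, the lemma applies to $\p^\alpha\eta$ for $|\alpha|\le m$, by \eqref{comm}. It applies likewise to $\p^\alpha v$ and to $\sigma$. This justifies the energy identities above without additional regularity.

\begin{prop}\label{prop:lwp}
Let $m\ge3$ be an integer and $L f=a(y)\p_1\psi_f$ with $a\in W^{m,\infty}$. For $\eta_0\in H^m$, equation \eqref{eq:eta} has a solution $\eta\in C([0,T];H^m)$, where $T>0$ depends only on $m$, $a$ and an upper bound for $\|\eta_0\|_{H^m}$. Solutions are unique in $C([0,T];H^r)$ for every real $r>2$.
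\end{prop}

\begin{proof}
Let $S_n$ be mollification at scale $2^{-n}$, preceded in the channel by a Sobolev extension. These operators are uniformly bounded on $L^2$ and $H^m$, and $\|S_nf-f\|\le C2^{-n}\|f\|_{H^1}$. Starting from $\eta^0=0$, solve by characteristics the linear problems with spatially smooth data
\[
\p_t\eta^{n+1}+\na^\perp\psi_{S_n\eta^n}\cdot\na\eta^{n+1}=S_nL\eta^n,\qquad\eta^{n+1}(0)=S_n\eta_0 .
\]
By \eqref{ell} and \eqref{comm}, $\frac d{dt}\|\eta^{n+1}\|_{H^m}\le C\|\eta^n\|_{H^m}(1+\|\eta^{n+1}\|_{H^m})$. So the sequence is bounded in $L^\infty(0,T;H^m)$ for a time $T$ as in the statement. The $L^2$ estimate for $d_n=\sup_{[0,T]}\|\eta^{n+1}-\eta^n\|$ gives $d_n\le C'Td_{n-1}+C'2^{-n}$, where $C'$ depends on this bound. After decreasing $T$, we get $\sum d_n<\infty$. By interpolation, $\eta^n$ converges in $C([0,T];H^{m-1})$ to a solution $\eta\in L^\infty(0,T;H^m)$. Lemma \ref{lem:tr}, applied to $\p^\alpha\eta$, gives continuity in $H^m$.

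Finally, $H^r\subset W^{1,\infty}$ for $r>2$. The difference $\zeta$ of $\eta$ and another solution satisfies $\frac d{dt}\|\zeta\|^2\le C(1+\|\na\eta\|_{L^\infty})\|\zeta\|^2$, which proves uniqueness.
\end{proof}

\end{document}
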